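\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\LA}{\mathcal{L}_{\alpha}}
\newcommand{\LB}{\mathcal{L}_{\beta}}
\newcommand{\TB}{T_{\beta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
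\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\alg}{\mathrm{alg}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Short proofs for pairs satisfying a Mordell-Lang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the main theorem of Block Gorman, Hieronymi and Kaplan on pairs satisfying a Mordell-Lang condition. A single extension argument yields both their back-and-forth system and their quantifier reduction, and the description of the open core follows in a paragraph. For their first application, the ordered $K$-vector space $\R$ with a predicate for $\Q$, we give an independent proof that uses only linear algebra. We also recover their other three applications.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Structures with a predicate for a dense subset are usually analyzed in two stages. One builds a back-and-forth system, and then extracts a description of the definable sets by a second argument. This method goes back to the dense pairs of van den Dries \cite{vdD98}, and has been applied to fields with Mann groups by van den Dries and G\"unayd\i n \cite{DG06} and to lovely pairs by Berenstein and Vassiliev \cite{BV10}. Block Gorman, Hieronymi and Kaplan \cite{BHK} carried it out in a common framework for such examples. Our purpose is to show that one stage is enough.

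\medskip
\noindent The framework concerns a geometric $\LB$-structure $\calB$ with a predicate $A$ for an $\LA$-structure $\calA$. An \textbf{ML-theory} is a theory of such pairs satisfying density, codensity and a Mordell-Lang condition; these are recalled in Section \ref{s:setup}, along with the notion of matching tuples. A formula is \textbf{special} if it has the form
\[
\exists \vec z\,\big(A(\vec z)\wedge\psi_A(\vec z)\wedge\phi(\vec x,\vec z)\big),
\]
where $\phi$ is an $\LB$-formula and $\psi_A$ is an $\LA$-formula relativized to $A$. The following is the central result of \cite{BHK} (Theorems 3.3, 3.7 and 4.5 there), and we prove it under the same hypotheses.

\begin{mainthm}
Let $T$ be an ML-theory in the language $\calL^2$, and let $\kappa>|\calL^2|+\aleph_0$.
\begin{enumerate}
\item Between any two $\kappa$-saturated models of $T$, the pairs of matching tuples form a back-and-forth system. In particular, matching tuples have the same $\calL^2$-type.
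\item Modulo $T$, each $\calL^2$-formula is a boolean combination of special formulas.
\item Suppose that $\TB$ has a definable topology as in Section \ref{s:open}. If $(\calB,\calA)\models T$, then $\calB$ defines all the open sets that $(\calB,\calA)$ defines.
\end{enumerate}
\end{mainthm}

\noindent In \cite{BHK}, part (1) is proved by distinguishing five cases. Part (2) requires a second argument, which analyzes a tuple through a basis over $A$ and a chain of isolating formulas and then returns to those cases. Part (3) is obtained by checking the three conditions of a criterion of Boxall and Hieronymi \cite{BH12}.

We instead run the back-and-forth on the relation ``satisfying the same special formulas'', and choose the auxiliary elements of $A$ only after the new element is known. Independence from $A$ then comes from one inequality between ranks, used in both directions. This proves (1) and (2) at once. The whole proof of the Main Theorem is in Sections \ref{s:bnf} and \ref{s:open}, and it uses nothing beyond compactness and the additivity of rank. Some steps are inherited. Lemma \ref{step} is Case II of \cite[Theorem 3.3]{BHK}, the use of codensity is as in \cite{vdD98,BHK}, and our proof of (3) adapts the invariance argument in \cite[Theorem 2.2]{BH12}.

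We next describe the four applications, keeping the letters they have in \cite{BHK}. We do not revisit the preservation of NIP, which is deduced there from the results above.

\subsection*{Vector spaces}
For a subfield $K$ of $\R$, let $\R_K=(\R,<,+,(\lambda_k)_{k\in K})$, where $\lambda_k(x)=kx$.

\begin{thmA}[Section \ref{s:vs}]
The sets
\[
\{\vec x\in\R^n:(\vec q,\vec x)\in X\text{ for some }\vec q\in\Q^m\},
\]
with $X\subseteq\R^{m+n}$ definable in $\R_K$, generate the boolean algebra of subsets of $\R^n$ definable in $(\R_K,\Q)$. Moreover, $\R_K$ and $(\R_K,\Q)$ define the same open sets.
\end{thmA}

\begin{thmB}[Section \ref{s:vs}]
The structure $(\R_K,\Q)$ has a decidable theory exactly when the ordered field $K$ has a computable presentation in which $\Q$-linear independence of finite tuples is decidable.
\end{thmB}

\noindent In \cite{BHK} these are derived from the Main Theorem by axiomatizing the pair and showing that the axioms form an ML-theory. Berenstein, d'Elb\'ee and Vassiliev \cite{BEV} later obtained quantifier elimination for a wider class of vector spaces with a predicate, in a language with additional function symbols, by another back-and-forth. Our proof of Theorem A needs no axioms, types or saturated models. It computes the complement of a projection explicitly, combining Fourier--Motzkin elimination with the coset argument familiar from the model theory of modules \cite{Ba76}. The computation is effective, and this gives Theorem B.

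\subsection*{Subfields of the real field}
A field is \textbf{pseudo real closed} if it is existentially closed in each regular extension to which all of its orderings extend. We write $\overline\R$ for the real field.

\begin{thmC}[Section \ref{s:prc}]
If a subfield $E$ of $\R$ is pseudo real closed and has only finitely many orderings, then the open sets definable in $(\overline\R,E)$ are semi-algebraic.
\end{thmC}

\noindent The proof in \cite{BHK} is written for the existentially closed $n$-ordered fields of van den Dries \cite{vdD78}, and uses Montenegro's density theorem for bounded pseudo real closed fields \cite{Mo17}. We use theorems of Prestel and Jarden instead. Our verification is not shorter, but it covers every field in the statement.

\subsection*{Wild expansions of $p$-adic fields}
The \textbf{open core} of a topological structure is the structure generated by its definable open sets.

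\begin{thmD}[Section \ref{s:padic}]
For each consistent theory $T'$, some complete theory $T^*\supseteq\operatorname{Th}(\Q_p)$ interprets a model of $T'$, while the open core of each model of $T^*$ is interdefinable with its underlying field.
\end{thmD}

\noindent As in \cite{BHK}, the construction is that of Hieronymi, Nell and Walsberg \cite{HNW}. A spare dense independent set makes codensity immediate.

\subsection*{Notation and conventions}
Tuples are finite, and juxtaposition denotes concatenation or union. Definable means definable with parameters. We write $\tp_\beta$ for $\LB$-types computed in $\calB$, and $\tp_\alpha$ for $\LA$-types computed in $\calA$. The fiber of a set $Z$ over $x$ is $Z_x$, and the closure of $Z$ is $\cl Z$. Numbered references to \cite{BHK} follow the arXiv version.

\section{Setup}\label{s:setup}

Let $\LB$ and $\LA$ be languages such that the function and constant symbols of $\LA$ belong to $\LB$. Put $\calL=\LA\cap\LB$ and $\calL^2=\LA\cup\LB\cup\{A\}$, with $A$ a new unary predicate. A \textbf{pair} $(\calB,\calA)$ is an $\calL^2$-structure with $\LB$-reduct $\calB$, in which $A$ names an $\LA$-substructure $\calA$ and the relations of $\LA\setminus\LB$ hold only of tuples from $A$. Throughout, $\kappa>|\calL^2|+\aleph_0$.

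We only consider pairs in which $\calB$ is a model of a fixed \textbf{geometric} theory $\TB$. This means that $\TB$ eliminates $\exists^\infty$ and that $\acl$ is a pregeometry in its models. The closure $\acl$ and the associated rank $\rk$ always refer to $\calB$.

\subsection{ML-theories}
For a tuple $\vec b$ from $B$, let $\vec b_\alpha$ list the components of $\vec b$ that lie in $A$. Call $\vec b$ \textbf{free} if $\rk(\vec b|\vec b_\alpha)=\rk(\vec b|A)$, that is, if $\vec b$ is independent from $A$ over $\vec b_\alpha$.

\begin{lem}\label{free}
Every tuple becomes free on adjoining finitely many suitable elements of $A$. If $\vec b$ is free, then
\begin{enumerate}
\item $\vec bc$ is free whenever $c\in A$, or $c\in\acl(\vec b)$, or $c\notin\acl(A\vec b)$;
\item $A\cap\acl(\vec b)\subseteq\acl(\vec b_\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim is the finite character of $\acl$. In (1), neither of the two ranks changes in the first two cases, and both increase by one in the third. For (2), if $a\in A$ then $\rk(\vec b|\vec b_\alpha a)=\rk(\vec b|\vec b_\alpha)$, so $\rk(a|\vec b)=\rk(a|\vec b_\alpha)$ by additivity.
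\end{proof}

\begin{defn}
Tuples $\vec b$ from $(\calB,\calA)$ and $\vec b'$ from $(\calB',\calA')$ \textbf{match}, written $\vec b\approx\vec b'$, if both are free, their components in the predicate occupy the same positions, and
\[
\tp_\beta(\vec b)=\tp_\beta(\vec b'),\qquad \tp_\alpha(\vec b_\alpha)=\tp_\alpha(\vec b'_\alpha).
\]
\end{defn}

\begin{defn}\label{ML}
A theory $T$ of pairs is an \textbf{ML-theory} if it has the following three properties. In the last two, $(\calB,\calA)\models T$ is $\kappa$-saturated, $C\subseteq B$ has size less than $\kappa$, and $q(y)$ is a non-algebraic $\LB(C)$-type in one variable.
\begin{enumerate}
\item \textup{(Mordell-Lang)} Let $\vec b\approx\vec b'$ in models of $T$. Let $\phi$ be an $\LB$-formula with $\phi(\vec b,\calB)$ finite, and let $\psi$ be an $\LA$-formula. If $\phi(\vec b,y)\wedge\psi_A(\vec b_\alpha,y)$ has a solution in $A$, then $\phi(\vec b',y)\wedge\psi_A(\vec b'_\alpha,y)$ has one in $A'$.
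\item \textup{(Density)} If $p(y)$ is an $\LA(A\cap C)$-type whose quantifier-free $\calL$-formulas belong to $q$, then some element of $A$ realizes both $p$ in $\calA$ and $q$ in $\calB$.
\item \textup{(Codensity)} Some realization of $q$ lies outside $\acl(AC)$.
\end{enumerate}
\end{defn}

\noindent This is \cite[Definition 2.6]{BHK}. In the terminology of that paper, matching tuples are contenders to the same Mordell-Lang challenge, and they give the partial maps of its back-and-forth system.

\subsection{Small sets}
This subsection is needed only in Sections \ref{s:prc} and \ref{s:padic}. A subset of $B$ is \textbf{small} if it is contained in $\bigcup_{\vec a\in A^m}\phi(\vec a,\calB)$ for some $\LB(B)$-formula $\phi$ such that $\phi(\vec b,\calB)$ is finite for all $\vec b\in B^m$.

\begin{lem}\label{small}
If no infinite subset of $B$ definable in $\calB$ is small, then the theory of $(\calB,\calA)$ satisfies codensity.
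\end{lem}
\begin{proof}
Since $\TB$ eliminates $\exists^\infty$, the hypothesis passes to all models of this theory. In a $\kappa$-saturated model, $\acl(AC)$ is a union of fewer than $\kappa$ definable small sets. A finite union of these is small, so it does not cover the set defined by a formula of $q$. Now use saturation.
\end{proof}

\section{The extension argument}\label{s:bnf}

Let $T$ be an ML-theory, and let $(\calB,\calA)$ and $(\calB',\calA')$ be $\kappa$-saturated models of $T$. Write $\vec b\sim\vec b'$ if $\vec b$ and $\vec b'$ satisfy the same special formulas. Up to equivalence, the special formulas include all atomic formulas, all $\LB$-formulas and all formulas $A(\vec x)\wedge\psi_A(\vec x)$. They are closed under conjunction and under existential quantification over $A$.

\begin{lem}\label{step}
Let $\vec b\approx\vec b'$. For each $a\in A$ there is $a'\in A'$ with $\vec ba\approx\vec b'a'$. Consequently $\vec b\sim\vec b'$.
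\end{lem}
\begin{proof}
Obtain $q$ and $p$ from $\tp_\beta(a|\vec b)$ and $\tp_\alpha(a|\vec b_\alpha)$ by replacing $\vec b$ with $\vec b'$. By Lemma \ref{free}(1), any $a'\in A'$ realizing both will do. If $q$ is algebraic, the Mordell-Lang condition and saturation provide $a'$. Otherwise density does, because a quantifier-free $\calL$-formula has the same meaning in $\calA$ as in $\calB$. For the last claim, transfer the witnesses of a special formula one at a time, in either direction.
\end{proof}

\begin{thm}\label{extension}
Let $\vec b\sim\vec b'$ and $c\in B$. Then $\vec b\vec ac\approx\vec b'\vec a'c'$ for some tuples $\vec a$ from $A$ and $\vec a'$ from $A'$ and some $c'\in B'$.
\end{thm}
\begin{proof}
Choose $\vec a$ from $A$ such that $\vec b\vec a$ is free, and such that $c\in\acl(\vec b\vec a)$ in case $c\in\acl(A\vec b)$. The tuples $\vec b$ and $\vec b'$ meet the predicate in the same positions. For $\phi\in\tp_\beta(\vec b\vec a)$ and $\psi\in\tp_\alpha(\vec b_\alpha\vec a)$, the formula
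\[
\exists\vec z\,\big(A(\vec x_\alpha\vec z)\wedge\psi_A(\vec x_\alpha,\vec z)\wedge\phi(\vec x,\vec z)\big)
\]
is equivalent to a special one and holds of $\vec b$, hence of $\vec b'$. So saturation gives $\vec a'$ from $A'$ with $\tp_\beta(\vec b'\vec a')=\tp_\beta(\vec b\vec a)$ and $\tp_\alpha(\vec b'_\alpha\vec a')=\tp_\alpha(\vec b_\alpha\vec a)$. Then
\[
\rk(\vec b'|A')\le\rk(\vec b'|\vec b'_\alpha\vec a')=\rk(\vec b|\vec b_\alpha\vec a)=\rk(\vec b|A).
\]
Since $\sim$ is symmetric, the same argument gives $\rk(\vec b|A)\le\rk(\vec b'|A')$. Thus equality holds throughout, so $\vec b'\vec a'$ is free and $\vec b\vec a\approx\vec b'\vec a'$.

If $c\in A$, Lemma \ref{step} finishes the proof. Let $c\notin A$, and let $q$ be the type over $\vec b'\vec a'$ corresponding to $\tp_\beta(c|\vec b\vec a)$. If $c\notin\acl(A\vec b)$, use codensity to realize $q$ by some $c'\notin\acl(A'\vec b')$. Otherwise $\tp_\beta(c|\vec b\vec a)$ is isolated by a formula with finitely many solutions. The corresponding formula of $q$ has equally many solutions. By Lemma \ref{step} it also has equally many in the predicate, since having at least $k$ solutions in the predicate is a special condition. As $c\notin A$, some $c'\notin A'$ realizes $q$. In both cases $\vec b\vec ac\approx\vec b'\vec a'c'$ by Lemma \ref{free}(1).
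\end{proof}

\begin{cor}\label{types}
If $\vec b\sim\vec b'$, and in particular if $\vec b\approx\vec b'$, then $\vec b$ and $\vec b'$ have the same $\calL^2$-type. Parts (1) and (2) of the Main Theorem hold.
\end{cor}
\begin{proof}
By Lemma \ref{step} and Theorem \ref{extension}, both $\sim$ and $\approx$ have the back-and-forth property. Both respect atomic formulas, and hence all formulas. Since the two saturated models of $T$ were arbitrary, part (2) follows by compactness.
\end{proof}

\section{Open core}\label{s:open}

Suppose that there is an $\LB$-formula $\tau(x,\vec y)$ whose instances form a basis for a topology in each model of $\TB$. For $\vec d=(\vec d_1,\dots,\vec d_m)$, let $U_{\vec d}$ be the product of the sets $\tau(\calB,\vec d_i)$. As in \cite{BHK}, we assume that
\begin{enumerate}[(i)]
\item nonempty basic open sets are infinite;
\item if $V\subseteq B^m$ is open and $\vec x\in V$, then $\{\vec d:\vec x\in U_{\vec d}\subseteq V\}$ has nonempty interior.
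\end{enumerate}
These conditions hold for intervals in real closed fields and for balls in $p$-adically closed fields.

\begin{thm}\label{open}
Let $(\calB,\calA)$ be a model of an ML-theory. Every open set $X\subseteq B^m$ definable in $(\calB,\calA)$ is definable in $\calB$.
\end{thm}
\begin{proof}
The conclusion descends from elementary extensions, so we may assume that the pair is $\kappa$-saturated. Let $X$ be defined over a free tuple $\vec c$. By compactness it suffices to show that if $\vec x\in X$ and $\tp_\beta(\vec y|\vec c)=\tp_\beta(\vec x|\vec c)$, then $\vec y\in X$.

By (i) and (ii), the set of $\vec d$ with $\vec x\in U_{\vec d}\subseteq X$ contains a product of infinite sets definable in $\calB$. Applying codensity one coordinate at a time, choose $\vec d$ in this product that is $\acl$-independent over $A\vec c\vec x$. In the same way, choose $\vec e$ that is $\acl$-independent over $A\vec c\vec y$ and satisfies $\tp_\beta(\vec c\vec y\vec e)=\tp_\beta(\vec c\vec x\vec d)$. Then $\vec y\in U_{\vec e}$. Also $\vec c\vec d\approx\vec c\vec e$ by Lemma \ref{free}(1), so $U_{\vec e}\subseteq X$ by Corollary \ref{types}. Hence $\vec y\in X$.
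\end{proof}

\noindent This completes the proof of the Main Theorem.

\section{Ordered vector spaces with a predicate for the rationals}\label{s:vs}

This section is independent of Sections \ref{s:setup}--\ref{s:open}. Fix a subfield $K$ of $\R$, and call a set \textbf{semilinear} if it is definable in $\R_K$. By Fourier--Motzkin elimination, the semilinear sets are the boolean combinations of half-spaces $\vec k\cdot\vec x<c$ with $\vec k\in K^n$ and $c\in\R$.

\subsection{Definable sets}
A \textbf{flat} is a set of the form
\begin{equation}\label{flat}
\{\vec x\in\R^n: M\vec x+M'\vec u+N\vec q=\vec c\ \text{ for some }\vec u\in\R^l,\ \vec q\in\Q^r\},
\end{equation}
where $M,M',N$ are matrices over $K$ and $\vec c$ is a real vector. Finite intersections, products, coordinate projections and fibers of flats are flats. A nonempty flat is a translate of the $\Q$-subspace obtained by setting $\vec c=0$.

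\begin{lem}\label{dense}
Let $H$ be a nonempty flat.
\begin{enumerate}
\item The closure of $H$ is a semilinear affine subspace.
\item If none of the flats $H_1,\dots,H_k$ contains $H$, then $H\setminus\bigcup_iH_i$ is dense in $H$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may assume that $\vec c=0$. Then $H$ is a $\Q$-subspace, so its closure is its real span. For fixed $\vec q$, the system in \eqref{flat} is a system over $K$, so its real solutions are affine combinations of its solutions in $K$. Hence the real span of $H$ is spanned by vectors from $K^n$.

For (2), note that if $\vec y,\vec z\in H$ are not both in $H_i$, then $t\vec y+(1-t)\vec z\in H_i$ for at most one $t\in\Q$. Taking $\vec y$ outside $H_1\cup\dots\cup H_{k-1}$ and $\vec z$ outside $H_k$, we see by induction on $k$ that $H\setminus\bigcup_iH_i$ is nonempty. Now take $\vec y$ in this set and any $\vec z\in H$, and let $t$ tend to $0$.
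\end{proof}

\noindent A \textbf{piece} is a set
\[
Z=(P\cap H)\setminus(H_1\cup\dots\cup H_k),
\]
where $P$ is open and semilinear, and $H$ and $H_1,\dots,H_k\subseteq H$ are nonempty flats. The complement of an open half-space is the union of an open half-space and a flat. So every boolean combination of flats and semilinear sets is a finite union of pieces.

\begin{lem}\label{projection}
Let $Z\subseteq\R^{n+m}$ be a piece as above, and let $\pi$ be the projection onto $\R^n$. There are a semilinear set $W$ and a set $I\subseteq\{1,\dots,k\}$ such that
\[
\pi Z=\pi(H\cap W)\setminus\bigcup_{i\in I}\pi H_i
\qquad\text{and}\qquad
\R^n\setminus\pi Z=(\R^n\setminus\pi H)\cup\pi(H\setminus W)\cup\bigcup_{i\in I}\pi H_i.
\]
\end{lem}
\begin{proof}
The nonempty fibers of $H$ are cosets of a single flat $\Q$-subspace $G\subseteq\R^m$, and those of $H_i$ are cosets of some $G_i\subseteq G$. Put
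\[
I=\{i:G_i=G\},\qquad W=P+(\{0\}\times\cl G).
\]
The set $W$ is semilinear by Lemma \ref{dense}(1). Let $(\vec x,\vec y)\in H$. If $\vec x\in\pi H_i$ for some $i\in I$, then $(H_i)_{\vec x}=H_{\vec x}$ and $Z_{\vec x}$ is empty. Otherwise no $(H_i)_{\vec x}$ contains $H_{\vec x}$, so $H_{\vec x}\setminus\bigcup_i(H_i)_{\vec x}$ is dense in $\vec y+\cl G$ by Lemma \ref{dense}(2). As $P_{\vec x}$ is open, $Z_{\vec x}$ is then nonempty exactly when $P_{\vec x}$ meets $\vec y+\cl G$, that is, when $(\vec x,\vec y)\in W$. This holds for every choice of $\vec y\in H_{\vec x}$, which gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\calS$ consist of the coordinate projections of boolean combinations of flats and semilinear sets. This class contains the sets given by atomic formulas, and it is closed under finite unions, finite intersections and projections. Each member is a finite union of sets $\pi Z$ with $Z$ a piece, so $\calS$ is closed under complements by the second formula of Lemma \ref{projection}. Thus $\calS$ contains all sets definable in $(\R_K,\Q)$. By the first formula, each of them is a boolean combination of sets $\pi(H\cap W)$ with $H$ a flat and $W$ semilinear. Such a set has the required form: write $H$ as in \eqref{flat}, and absorb the quantifiers over $\R$ into $X$.

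By Lemma \ref{dense}, the closure of a piece $Z$ is empty or equal to $\cl(P\cap\cl H)$, so it is semilinear. Hence so is $\cl(\pi Z)=\cl(\pi(\cl Z))$. Every closed definable set is therefore semilinear, and so is every open one.
\end{proof}

\subsection{Decidability}
To speak of decidability, we code the symbols $\lambda_k$ by an enumeration of $K$.

\begin{proof}[Proof of Theorem B]
The statements $k+l=m$, $kl=m$ and $k>0$, and the $\Q$-linear independence of $k_1,\dots,k_n$, are all expressed by sentences that can be computed from the codes. This gives one direction.

For the other, we check that the proof of Theorem A is effective for formulas without parameters. All constants then lie in $K$. Given a system \eqref{flat}, Gaussian elimination removes the real unknowns and leaves equations over $K$ in $\vec q$. With the independence test we can compute a $\Q$-basis for the span of their entries, and so rewrite them as equations over $\Q$. Thus we can decide whether a flat is empty, and if it is not, write it as $\vec y+\R U+\Q V$ with $\vec y\in K^n$ and finite $U,V\subseteq K^n$.

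In Lemma \ref{projection}, write $G=\R U+\Q V$ and $G_i=\R U_i+\Q V_i$. Then $\cl G=\R(U\cup V)$, from which we compute $W$. Since $G_i/\R U_i$ is countable, $G\subseteq G_i$ if and only if $U\subseteq\R U_i$ and $V\subseteq G_i$; so we can compute $I$. A sentence thus reduces to asking whether one of finitely many pieces is nonempty. By the case $n=0$ of the lemma, a piece is nonempty exactly when $I=\emptyset$ and an arbitrarily chosen point of $H$ lies in $W$.
\end{proof}

\section{The real field with a pseudo real closed subfield}\label{s:prc}

Let $E$ be as in Theorem C, with orderings $<_1,\dots,<_n$, where $<_1$ is induced by $\R$. We may assume that $E\neq\R$. Let $\LB$ be the language of rings with $<_1$, let $\LA$ be $\LB$ with the other orderings added, and let $T$ be the theory of the pair $(\overline\R,E)$. By Theorem \ref{open}, it suffices to show that $T$ is an ML-theory.

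An \textbf{$n$-PRC field} is a pseudo real closed field with exactly $n$ orderings, viewed as an $\LA$-structure. Being pseudo real closed is a first-order property \cite[Theorem 4.1]{Pr81}. In such a field, sums of squares are sums of two squares. So in any structure elementarily equivalent to $E$, every ordering is a boolean combination of the named ones, and therefore is one of them. Such a structure is again $n$-PRC. We use the following results, which are also collected in \cite[Section 2]{Mo17}. Here $\Gal(F)$ is the absolute Galois group of $F$.

\begin{fact}\label{facts}
\begin{enumerate}
\item \textup{(\cite{vdD78})} If two ordered fields are linearly disjoint over a common ordered subfield, their orderings have a common extension to the compositum.
\item \textup{(\cite[Theorem 1.7]{Pr81})} An $n$-PRC field is existentially closed, in $\LA$, in every regular field extension equipped with extensions of its $n$ orderings.
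\item \textup{(\cite[Theorem 3.2]{Ja82})} Let $F$ and $F'$ be $n$-PRC fields with a common subfield $L$. Suppose that an isomorphism of profinite groups $\Gal(F')\to\Gal(F)$ commutes with restriction to $L^{\alg}$ and, for each $i$, takes an involution inducing $<_i$ on $F'$ to one inducing $<_i$ on $F$. Then $F\equiv_LF'$ in $\LA$.
\end{enumerate}
\end{fact}

\begin{lem}
The theory $T$ satisfies the Mordell-Lang condition and codensity.
\end{lem}
\begin{proof}
In the notation of Definition \ref{ML}(1), let $a\in A$ be a solution. By Lemma \ref{free}(2), $a$ is the only solution in $\calB$ of some quantifier-free $\LB$-formula $\chi(\vec b_\alpha,y)$. As the $\LA$-types agree, some $a'\in A'$ satisfies $\chi(\vec b'_\alpha,y)\wedge\psi_A(\vec b'_\alpha,y)$. As the $\LB$-types agree, $\chi(\vec b'_\alpha,y)$ implies $\phi(\vec b',y)$.

For codensity we use Lemma \ref{small}. If an interval of $\R$ is small, then by quantifier elimination its points have bounded degree over a finitely generated extension of $E$. Translating by rationals, so do all real numbers. By the primitive element theorem, $\R$ is then finite over a purely transcendental extension $E(t_1,\dots,t_r)$, and by the Artin--Schreier theorem it equals that field. Since $E\neq\R$, we have $r>0$. But then neither $t_1$ nor $-t_1$ is a square in $\R$.
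\end{proof}

\noindent The next proof is a version of the classical field crossing argument.

\begin{lem}
The theory $T$ satisfies density.
\end{lem}
\begin{proof}
Let $(R,F)\models T$ be $\kappa$-saturated, and let $C,p,q$ be as in Definition \ref{ML}. Let $k$ be the field generated by $F\cap C$, and let $a\in F$ realize $p$. Then $a$ is transcendental over $k$. The realizations of $q$ form an infinite convex set and $F$ is dense in $R$, so there are $u<_1v$ in $F$ realizing $q$. By saturation, it suffices to realize $p$ between $u$ and $v$ in an elementary extension of $F$.

Take $t$ transcendental over $F$, and an isomorphism $f:k(a)^{\alg}\to k(t)^{\alg}$ over $k^{\alg}$ with $f(a)=t$. The fields $F^{\alg}$ and $k(t)^{\alg}$ are linearly disjoint over $k^{\alg}$. So $\sigma\in\Gal(F)$ acts on their compositum $\Omega$, as $\sigma$ on the first and as $f\sigma f^{-1}$ on the second. This action is faithful and has open stabilizers. If $M$ is its fixed field, then $\Omega/M$ is Galois with group $\Gal(F)$, the extension $M/F$ is regular, and $t\in M$.

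We extend each $<_i$ to $M$. Let $F_i\subseteq F^{\alg}$ be a real closure for $<_i$, and put $k_i=F_i\cap k^{\alg}$ and $L_i=f(F_i\cap k(a)^{\alg})$. These are real closed fields, and $\Omega=F_iL_i(\sqrt{-1})$. So $F_iL_i$ is the fixed field of the involution belonging to $F_i$, and it contains $M$. Order $F_i(t)$ by placing $t$ immediately above $u$ if $i=1$, and immediately above $a$ otherwise. Then $t$ has the same cut over $k_i$ as $a$, so $F_i(t)$ and $L_i$ induce the same ordering on $k_i(t)$. They are linearly disjoint over $k_i(t)$, and Fact \ref{facts}(1) gives the extension. Note that $u<_1t<_1v$.

By Fact \ref{facts}(2), we may embed $M$ with these orderings over $F$ in some $F^*\succcurlyeq F$, and then embed $\Omega$ in $(F^*)^{\alg}$. Each $\sigma\in\Gal(F^*)$ fixes $M$, so $\sigma f=f\sigma$ on $k(a)^{\alg}$. Extend $f$ to an automorphism $\tilde f$ of $(F^*)^{\alg}$, and let $F'=\tilde f^{-1}(F^*)$ with the transported orderings. Conjugation by $\tilde f$ is an isomorphism $\Gal(F')\to\Gal(F^*)$ satisfying the hypotheses of Fact \ref{facts}(3) for $L=k(a)$. So $a$ has the same type over $k$ in $F'$ as in $F^*$. Applying $\tilde f$, we conclude that $t$ realizes $p$ in $F^*$.
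\end{proof}

\noindent This proves Theorem C.

\section{$p$-adic fields with an independent set}\label{s:padic}

Let $\TB$ be the theory of the field $\Q_p$. By Macintyre's quantifier elimination \cite{Ma76}, it is geometric, and every infinite definable subset of a model contains a ball.

\begin{proof}[Proof of Theorem D]
Take $\calN\models T'$. We may assume that its language is relational and disjoint from $\LB$. Take $\calB\models\TB$ of uncountable cardinality $\lambda\ge|N|$. There are $\lambda$ balls in $B$, each of size $\lambda$. So a recursion of length $\lambda$ yields pairwise disjoint sets $D$ and $A_s$ $(s\in N)$, each meeting every ball, whose union is $\acl$-independent. Let $A=\bigcup_sA_s$. Equip $A$ with the equivalence relation whose classes are the $A_s$, and with the pullbacks of the relations of $\calN$. The theory $T^*$ of the resulting pair is complete, and the pair interprets $\calN$. In every model of $T^*$, the predicate is $\acl$-independent and each class meets every ball.

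We check that $T^*$ is an ML-theory. By independence and Lemma \ref{free}(2), a solution in Definition \ref{ML}(1) is a component of $\vec b_\alpha$, and the corresponding component of $\vec b'_\alpha$ is a solution on the other side. For density, let $a\in A$ realize $p$; note that $a\notin C$. By saturation, some $a'$ in the class of $a$ realizes $q$. Exchanging $a$ and $a'$ is an automorphism of $\calA$ over $A\cap C$, so $a'$ realizes $p$. For codensity, return to the original pair. A small set lies in $\acl(A\vec c)$ for some tuple $\vec c$, so it contains only finitely many points of $D$, whereas every ball contains infinitely many. Thus Lemma \ref{small} applies.

By Theorem \ref{open}, the open sets definable in a model of $T^*$ are definable in its underlying field. Conversely, the graphs of addition and multiplication are closed, so the field is definable in the open core.
\end{proof}

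\end{document}
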